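\documentclass[11pt]{article}

\usepackage{amsfonts,amsmath,amssymb,latexsym,hyperref,enumitem}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newenvironment{proofof}[1]
      {\medskip\noindent{\bf Proof of #1:}\hspace{1mm}}
      {\hfill$\Box$\medskip}
\newcommand{\cl}{\operatorname{cl}}

\title{\vspace{-0.7cm}Triangle removal and the Zarankiewicz problem for graphs with bounded VC-dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Fox, Pach, Sheffer, Suk and Zahl proved that a $K_{k,k}$-free bipartite graph with $n$ vertices and VC-dimension at most $d$ has $O(n^{2-1/d})$ edges. For $d\geq3$, Janzer and Pohoata improved this to $o(n^{2-1/d})$ by means of the removal lemma for $d$-uniform hypergraphs. They conjectured that a power of $n$ can be saved, and identified their use of hypergraph removal as the obstacle.

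We show that for every $d\geq4$ the triangle removal lemma suffices, with polynomial losses. This gives the explicit bound $O(n^{2-1/d}2^{-c\log^*n})$, where $c=c(d)>0$. We also prove the conjectured power saving for algebraic graphs over algebraically closed fields, with exponent $2-1/d-1/(d^3-d)$. We do not settle the general conjecture, and we describe an obstruction to proving it by Cauchy--Schwarz or entropy arguments.
\end{abstract}

\section{Introduction}

How many edges can a bipartite graph on $n$ vertices have if it contains no copy of $K_{k,k}$? This is the problem of Zarankiewicz. K\H{o}v\'ari, S\'os and Tur\'an \cite{KST} gave the upper bound $O(n^{2-1/k})$, which is known to have the right order only for $k\leq3$.

For graphs that arise in geometry, the exponent can usually be made independent of $k$, because their neighborhoods are simple in the following sense. In a bipartite graph $G=(A,B,E)$, a {\it trace} on a set $S\subset A$ is a set of the form $N(b)\cap S$ with $b\in B$. The set $S$ is {\it shattered} if all of its subsets are traces, and the {\it VC-dimension} of $G$ is the largest size of a shattered subset of $A$. Fox, Pach, Sheffer, Suk and Zahl \cite{FPSSZ} based their work on semi-algebraic graphs on a version of the following bound.

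\begin{theorem}\label{FPSSZ}
Let $k\geq d\geq2$. If $G=(A,B,E)$ is $K_{k,k}$-free, has VC-dimension at most $d$, and $|A|=|B|=n/2$, then $|E|=O(n^{2-1/d})$.
\end{theorem}

Projective planes show that this is tight for $d=2$. Building on an argument of Sudakov and Tomon \cite{ST}, Janzer and Pohoata \cite{JP} showed that it is tight in no other case.

\begin{theorem}\label{JP}
If $d\geq3$, then in Theorem \ref{FPSSZ} one has $|E|=o(n^{2-1/d})$.
\end{theorem}

They conjectured that in fact $|E|=O(n^{2-1/d-\epsilon})$ for some $\epsilon=\epsilon(d)>0$. Their proof, like that of the later generalization by Axenovich and Zimmermann \cite{AZ}, rests on the removal lemma for $d$-uniform hypergraphs. The known bounds for this lemma are of Ackermann type, at a level that grows with $d$. The need to circumvent it is discussed in \cite[Section 3]{JP}, and an explicit improvement of Theorem \ref{FPSSZ} is asked for in Smorodinsky's survey \cite[Problem 2.17]{Sm}.

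Our main result gives such an improvement for all $d\geq4$, with no hypotheses beyond those of Theorem \ref{FPSSZ}. Here $\log^*$ denotes the iterated logarithm.

\begin{theorem}\label{main}
There is an absolute constant $c>0$ such that the following holds for all $k\geq d\geq4$. If $G=(A,B,E)$ is $K_{k,k}$-free, has VC-dimension at most $d$, and $|A|=|B|=n/2$, then
$$|E|=O_{d,k}\left(n^{2-1/d}\,2^{-c\log^*n/d^2}\right).$$
\end{theorem}

The proof reduces the problem, for every $d\geq4$, to the triangle removal lemma of Ruzsa and Szemer\'edi \cite{RS}. The function $\log^*$ enters only through Fox's bound \cite{Fox} for that lemma, and any better bound would transfer.

Theorem \ref{main} falls short of the conjectured power saving. We do obtain a power saving for algebraic graphs, which are the natural place to look for a counterexample. In this setting dimension plays the role of the logarithm of cardinality. Recall that a {\it constructible} set is one defined by a Boolean combination of polynomial equations.

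\begin{theorem}\label{alg}
Let $k\geq d\geq3$. Let $A$ and $B$ be affine varieties of dimension at most $D$ over an algebraically closed field, and let $E\subset A\times B$ be constructible. If the graph $(A,B,E)$ is $K_{k,k}$-free and has VC-dimension at most $d$, then
$$\dim E\leq\left(2-\frac1d-\frac1{d^3-d}\right)D.$$
\end{theorem}

As the conjecture predicts, the saving depends only on $d$. In particular, it does not depend on $k$, on $D$, on the degrees of the equations or on the characteristic.

We prove Theorem \ref{main} in Section 2. The difficulty in shattering a set of size $d+1$ is to realize its $d+1$ subsets of size $d$ as traces. In \cite{JP}, all of them come from one application of hypergraph removal. We construct $d-2$ of them directly, starting from a copy of $K_{3,d}$. The other three then correspond to the edges of a triangle in an auxiliary graph on about $n^{1/d}$ vertices. To show that this graph is dense, we prove that $G$ has only $O(n^d)$ homomorphic copies of $K_{d,d}$ and apply Finner's inequality. Theorem \ref{alg} is proved in Section 3, where the dimension theorem for intersections takes the place of a removal lemma.

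\section{Proof of Theorem \ref{main}}

We work with tuples of vertices, in which repetitions are allowed. For a tuple $T$ from one side of $G$, we write $N(T)$ for its set of common neighbors and $\deg(T)=|N(T)|$. The empty tuple from $A$ has $N(\emptyset)=B$. We write $T-v$ for $T$ with the entry $v$ omitted. Implicit constants depend only on $d$ and $k$.

Let $G$ be as in Theorem \ref{main}, and put $N=n/2$ and $q=N^{1/d}$. Let $K$ be a real number, at least as large as a suitable constant $K_0(d,k)$, such that $|E|\geq Nq^{d-1}/K$. Set
$$R=K^{20d}.$$
Until the last paragraph of this section, we assume that $q\geq R^{6d}$.

Call a tuple $T$ from $A$ {\it rich} if $\deg(T)\geq2k(d+2)$, and {\it poor} otherwise. Subtuples of a rich tuple are rich. If $T$ is rich, let $\cl(T)$ be the set of vertices of $A$ that have at least $\deg(T)/(d+2)$ neighbors in $N(T)$. This set contains the entries of $T$. The following lemma is a form of the argument in \cite[Proposition 3]{JP}; see also \cite{AZ,HMST}.

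\begin{lemma}\label{closure}
If $T$ is rich, then $|\cl(T)|\leq k(2d+4)^k$. Suppose moreover that $T$ is a subtuple of $S\in A^{d+1}$ and that none of the other entries of $S$ lies in $\cl(T)$. Then some vertex of $N(T)$ is adjacent to none of the other entries of $S$.
\end{lemma}

\begin{proofof}{Lemma \ref{closure}}
Since $\deg(T)/(d+2)\geq2k$, the neighborhood of any vertex of $\cl(T)$ contains at least a $(2d+4)^{-k}$ fraction of the $k$-subsets of $N(T)$. Each such subset has fewer than $k$ common neighbors, which gives the first claim. For the second, there are at most $d+1$ other entries, and each is adjacent to less than a $1/(d+2)$ fraction of $N(T)$.
\end{proofof}

First, we bound the number of homomorphic copies of $K_{d,d}$.

\begin{proposition}\label{moments}
For every $1\leq j\leq d$,
$$\sum_{T\in A^j}\deg(T)^d=\sum_{Y\in B^d}\deg(Y)^j\leq KN^d,$$
and the same holds with $A$ and $B$ interchanged.
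\end{proposition}

\begin{proofof}{Proposition \ref{moments}}
The identity is a double count. The middle sum increases with $j$, and for $j=d$ it is symmetric in $A$ and $B$. So it suffices to treat $j=d$.

Let $Y\in B^d$ have $\deg(Y)\geq C$, where $C=C(d,k)$ is large, and choose $S\in N(Y)^{d+1}$ uniformly at random. Consider the event that $S$ has a rich subtuple $T$ and a further entry in $\cl(T)$. By Lemma \ref{closure}, its probability is $O(1/C)\leq1/2$. Suppose that it does not occur and that all $d+1$ subtuples of length $d$ are rich. Then the entries of $S$ are distinct, and every proper subset of $S$ is a trace by Lemma \ref{closure}. The whole of $S$ is the trace of any entry of $Y$. Thus $S$ is shattered, which is impossible.

It follows that at least a $1/(2d+2)$ fraction of the tuples in $N(Y)^d$ are poor. Summing over $Y$,
$$\sum_{Y\in B^d}\deg(Y)^d\leq C^dN^d+(2d+2)\sum_{T\in A^d\text{ poor}}\deg(T)^d=O(N^d).$$
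\end{proofof}

For $a,a'\in A$, define
$$h(a,a')=\sum_{Y\in N(a,a')^d}\deg(Y)^{d-2}.$$
By Proposition \ref{moments}, $\sum_{a,a'}h(a,a')=\sum_{Y\in B^d}\deg(Y)^d\leq KN^d$. The next proposition provides many well-behaved copies of $K_{3,d}$. This is where we need $d\geq4$.

\begin{proposition}\label{seeds}
There are a set $\mathcal Y\subset B^d$ of size at least $N^d/R$ and, for every $Y\in\mathcal Y$, a three-element set $\tau(Y)\subset N(Y)$, with the following properties.
\begin{enumerate}[label=(\roman*)]
\item Every subtuple of $Y$ of length $j\geq1$ has at most $Rq^{d-j}$ common neighbors.
\item Every subtuple of $Y$ of length $d-1$ has at least $q/R$ common neighbors.
\item We have $h(a,a')\leq RN^{d-2}$ for all distinct $a,a'\in\tau(Y)$.
\end{enumerate}
\end{proposition}

\begin{proofof}{Proposition \ref{seeds}}
In this proof, a {\it triple} is an ordered triple $(a_1,a_2,a_3)$ of distinct vertices of $A$. Call it {\it typical} if $\deg(a_1)\leq K^{10}q^{d-1}$ and $h(a_i,a_j)\leq K^{10}N^{d-2}$ for all $i<j$. By Proposition \ref{moments} and Markov's inequality, at most $4K^{-9}N^3$ triples are not typical. By H\"older's inequality, the sum of $\deg(\tau)$ over these triples is at most
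$$(4K^{-9}N^3)^{1-1/d}(KN^d)^{1/d}\leq2K^{-7/2}N^4/q^3.$$
By convexity, the sum over all triples is
$$\sum_{b\in B}\deg(b)(\deg(b)-1)(\deg(b)-2)\geq\frac N2\left(\frac{q^{d-1}}K\right)^3=\frac12K^{-3}N^4/q^3.$$
Hence the sum over the typical triples is at least $K^{-4}N^4/q^3$, and Jensen's inequality gives
$$\sum_{\tau\text{ typical}}\deg(\tau)^d\geq N^3\left(K^{-4}N/q^3\right)^d=K^{-4d}N^d.$$

Let $\mathcal Y_0$ be the set of $Y\in B^d$ for which $N(Y)$ contains a typical triple, and let $\tau(Y)$ be one such triple. Then (iii) holds. Since $d\geq4$, Proposition \ref{moments} yields
$$K^{-4d}N^d\leq\sum_{Y\in\mathcal Y_0}\deg(Y)^3\leq|\mathcal Y_0|^{1/4}\Big(\sum_{Y\in B^d}\deg(Y)^4\Big)^{3/4}\leq|\mathcal Y_0|^{1/4}(KN^d)^{3/4}.$$
Therefore $|\mathcal Y_0|\geq K^{-17d}N^d$.

By Proposition \ref{moments}, at most $KN^j/R^d$ tuples in $B^j$ have more than $Rq^{d-j}$ common neighbors. So at most $2^dKN^d/R$ tuples $Y$ violate (i). To specify a tuple $Y\in\mathcal Y_0$ that violates (ii), choose the offending subtuple, then the first vertex $a_1$ of $\tau(Y)$ among its common neighbors, and then the remaining entry of $Y$ in $N(a_1)$. This leaves at most
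$$dN^{d-1}\cdot(q/R)\cdot K^{10}q^{d-1}=dK^{10}N^d/R$$
possibilities. As $R=K^{20d}$, at least $\frac12K^{-17d}N^d\geq N^d/R$ members of $\mathcal Y_0$ satisfy both (i) and (ii).
\end{proofof}

From now on we write the members of $\mathcal Y$ as $Y=(x,y,Z)$, where $Z=(z_1,\dots,z_{d-2})$. An {\it extension} is a pair $(Y,W)$, where $Y\in\mathcal Y$ and $W=(w_1,\dots,w_{d-2})$ satisfies
$$w_j\in N(Y-z_j)\setminus N(z_j)\qquad\text{for all }j.$$
It is {\it light} if $\deg(a,a',W)\leq R^{d+2}$ for all distinct $a,a'\in\tau(Y)$.

\begin{proposition}\label{light}
There are at least $N^dq^{d-2}/R^d$ light extensions.
\end{proposition}

The proof uses the following case of Finner's generalization \cite{Fi} of H\"older's inequality.

\begin{lemma}\label{finner}
Let $I_1,\dots,I_t$ be subsets of $\{1,\dots,m\}$ such that every element lies in exactly $d$ of them, and let $f_i:A^{I_i}\to[0,\infty)$. Then
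$$\sum_{W\in A^m}\prod_{i=1}^tf_i(W_{I_i})\leq\prod_{i=1}^t\Big(\sum_{U\in A^{I_i}}f_i(U)^d\Big)^{1/d}.$$
\end{lemma}

\begin{proofof}{Proposition \ref{light}}
Given $Y\in\mathcal Y$, properties (i) and (ii) leave at least $q/R-R\geq q/(2R)$ choices for each $w_j$. So there are at least $2N^dq^{d-2}/R^d$ extensions.

Fix distinct $a,a'$ with $h(a,a')\leq RN^{d-2}$. Put $f(W)=\deg(a,a',W)$ for $W\in A^{d-2}$, and $g(U)=\deg(a,a',U)$ for $U\in A^{d-3}$. Double counting gives
$$\sum_Wf(W)^d=h(a,a'),\qquad\sum_Ug(U)^d=\sum_{Y\in N(a,a')^d}\deg(Y)^{d-3}\leq h(a,a').$$
If $(Y,W)$ is an extension with $a,a'\in\tau(Y)$, then $x,y\in N(a,a',W)$ and $z_j\in N(a,a',W-w_j)$. Hence the number of such extensions with $f(W)>R^{d+2}$ is at most
$$R^{-d-2}\sum_{W\in A^{d-2}}f(W)^3\prod_{j=1}^{d-2}g(W-w_j).$$
The summand is a product of $d+1$ factors, and each variable appears in exactly $3+(d-3)=d$ of them. By Lemma \ref{finner}, the sum is at most $h(a,a')^{1+1/d}\leq R^2N^{d-2}q^{d-2}$. Summing over $a,a'$ and using (iii), we see that at most $N^dq^{d-2}/R^d$ extensions are not light.
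\end{proofof}

We can now define the auxiliary graphs. A {\it frame} is a tuple $F=(x,Z,W)$ obtained from an extension by forgetting $y$. Put
$$\Phi=N^{d-1}q^{2d-4}.$$
In a frame we have $w_j\in N(x,Z-z_j)$, so by (i) there are at most $R^d\Phi$ frames. The graph $\Gamma_F$ has vertex set $V_F=N(x,Z)$, which satisfies $q/R\leq|V_F|\leq Rq$. For every $y$ that completes $F$ to a light extension $(Y,W)$, we place a triangle on $\tau(Y)\subset V_F$. The graph $\Gamma_F$ is the union of these triangles. We {\it label} each of its edges with one of the vertices $y$ that gave rise to it.

The next proposition shows that these graphs have few triangles, because almost any triangle would produce a shattered set.

\begin{proposition}\label{few}
The graphs $\Gamma_F$ contain at most $R^{d+4}\Phi q^2$ triangles in total.
\end{proposition}

\begin{proofof}{Proposition \ref{few}}
Given a frame $F=(x,Z,W)$ and a triangle $a_1a_2a_3$ in $\Gamma_F$, let $S=(a_1,a_2,a_3,w_1,\dots,w_{d-2})$. We claim that one of the following holds.
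\begin{enumerate}[label=(\alph*)]
\item Some subtuple of $S$ of length $d-1$ is poor.
\item The tuple $S$ has a rich subtuple $T$ and a further entry in $\cl(T)$.
\item The label of some edge of the triangle is adjacent in $G$ to the opposite vertex.
\end{enumerate}
Suppose not. Since (a) and (b) fail, the entries of $S$ are distinct, and by Lemma \ref{closure} every subset of size at most $d-1$ is a trace on $S$. The trace of $x$ is $S$, and the trace of $z_j$ is $S-w_j$. Since (c) fails, the label of the edge opposite to $a_i$ has trace $S-a_i$. So $S$ is shattered, a contradiction.

It remains to count the three types. Below, $Z$ and $(x,Z)$ range only over tuples that occur in members of $\mathcal Y$, so that (i) applies to them. There are at most $N^{d-1}$ choices for $(x,Z)$, then at most $Rq$ choices for each $a_i\in N(x,Z)$, and at most $Rq^2$ choices for each $w_j\in N(x,Z-z_j)$. The product of these bounds is $R^{d+1}\Phi q^3$. In cases (a) and (b) we save a factor of order $q$ on it.

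In case (a), choose the positions of the poor subtuple, then $Z$, and then the entries of the poor subtuple, before choosing $x$. We have $a_i\in N(Z)$ and $w_j\in N(Z-z_j)$, so by (i) the bound for each of these $d-1$ entries grows by a factor of $q$. There are now $O(1)$ choices for $x$, in place of $N$. Finally choose the other two entries of $S$ as before. Since $q^{d-1}/N=1/q$, the total is $O(R^{d+1}\Phi q^2)$.

In case (b), choose the entry in $\cl(T)$ last. There are $O(1)$ choices for it by Lemma \ref{closure}, so the total is again $O(R^{d+1}\Phi q^2)$.

In case (c), choose the frame and the edge. If the label of the edge is $y$, then the opposite vertex lies in $N(x,y,Z)$, which has size at most $R$ by (i). The total is at most $R^d\Phi\cdot(Rq)^2\cdot R=R^{d+3}\Phi q^2$.
\end{proofof}

Our last ingredient is the triangle removal lemma \cite{RS}, with the bound of Fox \cite{Fox}. For $0<\epsilon\leq1/9$, let $\delta(\epsilon)$ be the largest number such that, for every $v$, every graph with $v$ vertices and at least $\epsilon v^2$ edge-disjoint triangles has at least $\delta(\epsilon)v^3$ triangles.

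\begin{lemma}\label{removal}
There is an absolute constant $C$ such that $1/\delta(\epsilon)$ is at most a tower of twos of height $C\log(1/\epsilon)$.
\end{lemma}

\begin{proofof}{Theorem \ref{main}}
Let $\ell(F)$ be the number of vertices $y$ that complete the frame $F$ to a light extension. Since $N^dq^{d-2}=\Phi q^2$, Proposition \ref{light} says that
$$\sum_F\ell(F)\geq\Phi q^2/R^d.$$
If $y$ gives rise to the edge $aa'$ of $\Gamma_F$, then $y\in N(a,a',W)$. By lightness, each edge therefore arises from at most $R^{d+2}$ vertices $y$. This has two consequences. First, $\ell(F)\leq R^{d+2}|V_F|^2\leq R^{d+4}q^2$. Second, a greedy choice finds at least $\ell(F)/(3R^{d+2})$ edge-disjoint triangles in $\Gamma_F$.

The frames with $\ell(F)<q^2/(2R^{2d})$ contribute at most $\Phi q^2/(2R^d)$ to the sum above. Hence there are at least $\Phi/(2R^{2d+4})$ other frames. For each of them, the number of edge-disjoint triangles in $\Gamma_F$ is at least
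$$\frac{q^2}{6R^{3d+2}}\geq R^{-5d}|V_F|^2,$$
so $\Gamma_F$ has at least $\delta(R^{-5d})q^3/R^3$ triangles. Comparing with Proposition \ref{few}, we get $q\,\delta(R^{-5d})\leq2R^{3d+11}\leq R^{6d}$. In terms of $K$, this reads
\begin{equation}\label{transfer}
q\,\delta\big(K^{-100d^2}\big)\leq K^{120d^2}.
\end{equation}

We assumed that $q\geq R^{6d}$, but otherwise (\ref{transfer}) is trivial, since $\delta\leq1$. Lemma \ref{removal} now gives $\log^*n\leq C'd^2\log_2K$ for an absolute constant $C'$. We may assume that $E\neq\emptyset$ and take $K=\max\{K_0,Nq^{d-1}/|E|\}$. If $K=K_0$, then $n$ is bounded in terms of $d$ and $k$. Otherwise $|E|=N^{2-1/d}/K$, and the theorem follows with $c=1/C'$.
\end{proofof}

\section{Proof of Theorem \ref{alg}}

Let $A$, $B$ and $E$ be defined over a countable algebraically closed field $\Bbbk$. The hypotheses are first-order, so they survive an extension of algebraically closed fields. We may thus assume that the ground field has infinite transcendence degree over $\Bbbk$.

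We use the language of generic points. For tuples $u$ and $v$, let $\dim(u/v)$ be the transcendence degree of $\Bbbk(u,v)$ over $\Bbbk(v)$, and write $\dim(u)$ when $v$ is empty. The {\it locus} of $u$ over $v$ is the smallest variety defined over the algebraic closure of $\Bbbk(v)$ that contains $u$. It is irreducible and has dimension $\dim(u/v)$. A {\it copy} of $u$ over $v$ is a generic point $u'$ of this locus, chosen to be algebraically independent over $v$ from all points considered so far. The tuples $(u,v)$ and $(u',v)$ belong to the same constructible sets defined over $\Bbbk$.

The following is the counterpart of Lemma \ref{closure}.

\begin{lemma}\label{algclosure}
Let $T$ be a subtuple of a tuple $S$ from $A$, let $x\in B$ and let $y\in N(T)$. Suppose that $\dim(y/x,T)>0$, and that $\dim(a/x,T)>0$ for every other entry $a$ of $S$. Then $T$ is a trace on $S$.
\end{lemma}

\begin{proofof}{Lemma \ref{algclosure}}
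Let $y'$ be a copy of $y$ over $(x,T)$, so that $y'\in N(T)$. Suppose that $y'$ is adjacent to another entry $a$ of $S$. The point $(a,y')$ is generic in the product of the loci of $a$ and $y$ over $(x,T)$, so every generic point of this product is an edge. Both loci have positive dimension. Hence $k$ copies of $a$ and $k$ copies of $y$ form a $K_{k,k}$, a contradiction.
\end{proofof}

\begin{proofof}{Theorem \ref{alg}}
Put $\sigma=d-1/d$, so that $\sigma>2$ and $1/\sigma=1/d+1/(d^3-d)$. Suppose that $\dim E>(2-1/\sigma)D$. Choose an edge $(a,x)$ with $\dim(a,x)=\dim E$, and set
$$\alpha=\dim(a),\qquad\beta=\dim(x),\qquad c_0=\alpha+\beta-\dim E.$$
Then $0\leq c_0<\alpha-D+D/\sigma\leq\alpha/\sigma$, and similarly $c_0<\beta/\sigma$.

Let $y$ be a copy of $x$ over $a$. Let $X$, $Y$ and $I$ be the loci over $x$ of $a$, $y$ and $(a,y)$, and let $c$ be the codimension of $I$ in $X\times Y$. Since $\dim X=\alpha-c_0$ and $\dim(y/x,a)=\beta-c_0$, we have $\dim Y=\beta-c_0+c$. In particular $c\leq c_0$, and therefore
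$$\dim Y>\sigma c,\qquad s:=\dim(a/x,y)=\dim X-c\geq\alpha-2c_0>0.$$
Let $S=(a_0,\dots,a_d)$ consist of $d+1$ copies of $a$ over $(x,y)$, and put $T_j=S-a_j$. By symmetry, $\dim(y/x,T_j)$ does not depend on $j$. If it is positive, then Lemma \ref{algclosure} applies to every proper subtuple of $S$, and $x\in N(S)$, so $S$ is shattered. Hence $\dim(y/x,T_j)=0$ for all $j$.

We now deform $S$. Consider the set
$$V=\left\{(u_0,\dots,u_d,v_0,\dots,v_d)\in X^{d+1}\times Y^{d+1}:(u_i,v_j)\in I\text{ whenever }i\neq j\right\}.$$
It is an intersection of $d(d+1)$ irreducible subvarieties of codimension $c$. It contains $P=(S,y,\dots,y)$, which is a smooth point of $X^{d+1}\times Y^{d+1}$ because each of its entries is generic in its own factor. By the dimension theorem, $V$ has an irreducible component through $P$ of dimension at least $(d+1)(\dim X+\dim Y-dc)$. Let $(a_0^*,\dots,a_d^*,y_0^*,\dots,y_d^*)$ be a generic point of this component over $x$, and define $S^*$ and $T_j^*$ accordingly.

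The locus of $(T_j^*,y_j^*)$ over $x$ contains that of $(T_j,y)$, which has dimension $\dim Y+ds$. In particular, $y_j^*$ is generic in $Y$. For $i\neq j$ we have $(a_i^*,y_j^*)\in I$, and so $\dim(a_i^*/x,y_j^*)\leq\dim I-\dim Y=s$. Thus the first locus has dimension at most $\dim Y+ds$, and the two loci are equal. It follows that $x\in N(S^*)$, that $y_j^*\in N(T_j^*)$, and that $\dim(y_j^*/x,T_j^*)=0$. The last fact gives
\begin{equation}\label{big}
\dim(S^*/x)\geq(d+1)(\dim X+\dim Y-dc).
\end{equation}

We claim that $y_j^*$ is not adjacent to $a_j^*$. Otherwise $\dim(a_j^*,y_j^*)\leq\dim E$, and since $\dim(a_j^*)=\alpha$, we get $\dim(y_j^*/x,a_j^*)\leq\beta-c_0$. Then $\dim(a_j^*,y_j^*/x)\leq\dim I$, so $\dim(a_j^*/x,y_j^*)\leq s$ as well. Consequently,
$$\dim(S^*/x)\leq\dim Y+(d+1)(\dim X-c).$$
Together with (\ref{big}), this gives $d\dim Y\leq(d^2-1)c$, contrary to $\dim Y>\sigma c$. So every $T_j^*$ is a trace on $S^*$.

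Finally, let $T^*$ be a subtuple of $S^*$ of length at most $d-1$, contained in $T_j^*$, say. By the equality of loci,
$$\dim(y_j^*/x,T^*)\geq\dim Y-(d-1)c>0.$$
If $a_i^*$ is another entry of $S^*$, then $(T^*,a_i^*)$ is contained in some $T_l^*$, so $\dim(a_i^*/x,T^*)\geq s>0$. Thus the entries of $S^*$ are distinct, and $T^*$ is a trace by Lemma \ref{algclosure}. We have shown that $S^*$ is shattered, a contradiction.
\end{proofof}

\section{Concluding remarks}

Inequality (\ref{transfer}) also restricts possible counterexamples to the conjecture of Janzer and Pohoata. For $d\geq4$, a sequence of graphs as in Theorem \ref{main} with $n^{2-1/d}e^{-o(\sqrt{\log n})}$ edges would show that $\log(1/\delta(\epsilon))$ is not $O(\log^2(1/\epsilon))$. It would therefore beat the Behrend-type lower bound of \cite{RS} for the triangle removal lemma. We do not know whether (\ref{transfer}) holds for $d=3$.

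It is natural to ask whether the removal lemma can be avoided altogether. Many power savings in this area come from the Cauchy--Schwarz inequality or from dependent random choice. In terms of entropy, these arguments start from a random edge and repeatedly resample part of a configuration, conditionally independently given the rest. They then apply monotonicity and submodularity. When entropy is measured in units of $\log q$, a vertex has entropy at most $d$, and a random edge of a graph with $N^{2-1/d}$ edges has entropy $2d-1$. The next proposition shows that these rules alone cannot force a shattered set of size $d+1$.

\begin{proposition}\label{barrier}
For every $d\geq3$ there is a countable $K_{d,d}$-free bipartite graph $\Gamma$ of VC-dimension at most $d$, together with an automorphism-invariant, monotone and submodular function $\dim$ on its finite vertex sets, such that the following hold.
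\begin{enumerate}[label=(\roman*)]
\item We have $\dim\emptyset=0$, every vertex has dimension at most $d$, and some edge has dimension $2d-1$.
\item For all finite $Z\subset U$, some automorphism $g$ fixes $Z$ pointwise and satisfies $\dim(U\cup gU)=2\dim U-\dim Z$.
\end{enumerate}
\end{proposition}

The proof is an instance of Hrushovski's amalgamation construction \cite{Hr}. The conflict between such constructions and removal lemmas was exploited, in the opposite direction, by Evans \cite{Ev}.

For a finite bipartite graph $U$, let $\rho(U)=d|U|-e(U)$. Call a finite set $Z$ {\it closed} in a graph if $\rho(Z')>\rho(Z)$ for every finite $Z'\supsetneq Z$. The {\it free amalgam} of two graphs over a common induced subgraph $Z$ is obtained by gluing them along $Z$ and adding no edges. We use the following standard form of the construction; see \cite{KL} for the general amalgamation theorem. All maps respect the two sides.

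\begin{lemma}\label{generic}
Let $\mathcal C$ be a nonempty hereditary class of finite bipartite graphs in which $\emptyset$ is closed. Suppose that $\mathcal C$ contains the free amalgam of any two of its members over a set that is closed in both. Then there is a countable bipartite graph $\Gamma$, all of whose finite induced subgraphs lie in $\mathcal C$, with the following properties. Every finite set $U$ lies in a smallest finite closed set $\overline U$. Every isomorphism between finite closed sets extends to an automorphism. If $U$ is closed both in $\Gamma$ and in some $U'\in\mathcal C$, then $U'$ embeds in $\Gamma$ over $U$ with closed image. Finally, the function $\dim U=\rho(\overline U)$ is monotone and submodular.
\end{lemma}

\begin{proofof}{Proposition \ref{barrier}}
Let $H$ be the incidence graph between $d+1$ points, on the side $A$, and their subsets of size at least $d$, on the side $B$. Let $\mathcal C$ consist of the finite bipartite graphs in which $\emptyset$ is closed and which contain neither $H$ nor $K_{d,d}$ as a subgraph.

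Consider the free amalgam of $U_1,U_2\in\mathcal C$ over a set $Z$ closed in both. By submodularity of $\rho$, the empty set is closed in it. Suppose that it contains a copy of $H$ or $K_{d,d}$. This copy meets both $U_1\setminus Z$ and $U_2\setminus Z$. As $Z$ is closed, each vertex outside $Z$ has at most $d-1$ neighbors in $Z$. Every $B$-vertex of the copy has degree at least $d$, so both $U_1\setminus Z$ and $U_2\setminus Z$ contain an $A$-vertex of the copy. These two vertices have $d$ common neighbors, all of which must lie in $Z$, a contradiction.

Let $\Gamma$ be given by Lemma \ref{generic}. It has no copy of $H$, so its VC-dimension is at most $d$. A single edge embeds with closed image, which gives (i). For (ii), take the free amalgam of two copies of $\overline U$ over $\overline Z$, and embed it over $\overline U$ with closed image. Let $g$ extend the isomorphism between the two copies. The closure of $U\cup gU$ is the amalgam, on which $\rho$ equals $2\rho(\overline U)-\rho(\overline Z)$.
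\end{proofof}

The same proof allows us to forbid in addition the incidence graph of the complete $d$-uniform hypergraph on $d+2$ vertices, since any two of these vertices lie in at least $d$ common hyperedges. So the obstruction also applies to the related conjecture of Conlon and Lee \cite[Conjecture 1.2]{CL}.

\end{document}
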